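\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\br}{braid}
\DeclareMathOperator{\Int}{int}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Crossing numbers and knot group epimorphisms]{Colorings of plats and exponential growth of crossing number under knot group epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study how complicated a knot $K'$ can be when its group is a quotient of the group of a knot $K$. Kitano and Suzuki asked whether the crossing numbers always satisfy $c(K)\geq c(K')$. We show that the answer is negative, and that $c(K')$ is not bounded by any subexponential function of $c(K)$. Namely, there are hyperbolic knots $K_n$ and $K'_n$ and epimorphisms $G(K_n)\rightarrow G(K'_n)$ such that $c(K_n)=O(n)$, while the crossing number and the braid index of $K'_n$ are at least $17^n$. The method is to color a plat diagram by conjugates of a normal generator of $G(K'_n)$, in such a way that each iteration of a pseudo-Anosov map used in building $K'_n$ adds only a bounded number of crossings to the plat.
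\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For two knots in $S^3$ one writes $K\geq K'$ if there is an epimorphism from the knot group $G(K)$ onto $G(K')$. Since Simon's questions of the 1970s, the study of this relation has been guided by the expectation that $K'$ should be the simpler of the two knots. Two of those questions now have affirmative answers. Agol and Liu showed that a knot group maps onto only finitely many knot groups \cite{AL}, and recently S\'anchez-Peralta showed that the genus of $K'$ is at most that of $K$ \cite{SP}.

The relation is best understood when $K$ is a 2-bridge knot. Then a nontrivial $K'$ is again 2-bridge by Boileau-Boyer-Reid-Wang \cite{BBRW}, and the possible pairs are described in terms of continued fractions by Ohtsuki-Riley-Sakuma \cite{ORS} and Aimi-Lee-Sakai-Sakuma \cite{ALSS}. Jo and Kim \cite{JK} followed quandle colorings down a 4-plat diagram and, completing a result of Kitano and Morifuji \cite{KM}, characterized these pairs by the divisibility of Riley polynomials. In this case $K'$ is indeed much simpler than $K$, and Suzuki proved that the crossing numbers satisfy $c(K)\geq 3c(K')$ unless the two groups are isomorphic \cite{Suzuki}.

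For general knots, Kitano and Suzuki asked whether $K\geq K'$ implies $c(K)\geq c(K')$ \cite[Section 6]{KS2}. All the pairs found in the knot table up to 11 crossings satisfy this inequality \cite{KS1,HKMS}, and it would give a very strong effective form of the theorem of Agol and Liu. The main purpose of this paper is to show that the inequality fails, and fails by an exponential amount. We construct hyperbolic knots $K_n\geq K'_n$ such that
$$c(K_n)\leq An \qquad\text{and}\qquad c(K'_n)\geq 17^n$$
for a constant $A$ and all large $n$. The same two estimates hold for the braid index. (See Theorem \ref{main}.) Therefore any bound for the quotients of a knot group in terms of crossing numbers has to be at least exponential.

Our starting point is the theorem of Gonz\'alez-Acu\~na \cite{GA} and Johnson \cite{Johnson} that a group generated by finitely many conjugates of one element $g$ is a quotient of a knot group. Cha and Suzuki applied it to a normal generator $g$ of a knot group which is not a meridian \cite{CS}. To compare crossing numbers we need an economical version of this theorem. In Johnson's construction a band is drawn along each conjugating word, and the conjugating words that arise for us are exponentially long. But they are produced by iterating a braid automorphism, and a colored plat can carry out the iteration without ever spelling the words out. This leads to a general statement: under a condition on $g$, if a 3-manifold is cut along planar surfaces and reglued by the $n$-th power of a homeomorphism, then its fundamental group is a quotient of the group of a knot with $O(n)$ crossings. (See Theorem \ref{regluing}.)

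We apply this to a family of satellite knots, taking for $g$ the meridian of the companion. The patterns have winding number one and exponentially large wrapping number. They are modelled on the unknots with exponentially large spanning disks of Hass, Snoeyink and Thurston \cite{HST}. Together with Schubert's inequality for the bridge number this already gives the exponential gap. (See Corollary \ref{satellite-gap}.) The rest of the paper makes both knots hyperbolic, and in particular prime, using the imitations of Kawauchi \cite{Kawauchi}.

We should point out two things that are not proved here. Our epimorphisms do not send meridians to meridians, and the question of Kitano and Suzuki remains open if one allows only epimorphisms which do. Also we give no upper bound matching the exponential lower bound.

The paper is organized as follows. Section 2 recalls colorings of plats and the results on hyperbolic 3-manifolds that we use. In Section 3 we construct the knots with few crossings, and in Section 4 the satellite knots with many crossings. In Section 5 we put the lower bound in a group theoretic form, which survives the passage to hyperbolic knots, and in Section 6 we prove the main theorem.

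\section{Preliminaries}
\subsection{Knot groups and meridians}
We denote by $N(K)$ and $E(K)$ a tubular neighborhood and the exterior of $K$, and by $\nc{g}$ the normal closure of an element $g$ of a group. The \emph{meridional rank} $\mr(K)$ is the least number of conjugates of the meridian which generate $G(K)$. If $b(K)$ is the bridge number and $\br(K)$ the braid index of a nontrivial knot, then
\begin{equation}\label{chain}
\mr(K)\leq b(K)\leq \br(K)\leq c(K).
\end{equation}
The last inequality holds because the braid index is at most the number of Seifert circles of any diagram \cite{Yamada}. An epimorphism $G(K)\rightarrow G(K')$ is \emph{meridional} if it sends a meridian to a meridian, and in this case $\mr(K)\geq\mr(K')$.

Note that a map between compact connected oriented 3-manifolds with nonempty boundary which restricts to a homeomorphism of the boundaries has degree $\pm1$, and hence is surjective on fundamental groups.

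\subsection{Colorings of plats}
For a group $G$, the braid group $B_{2m}$ acts on $G^{2m}$ by the rule of the conjugation quandle,
\begin{equation}\label{hurwitz}
\sigma_j:(\cdots,x_j,x_{j+1},\cdots)\longmapsto(\cdots,x_jx_{j+1}x_j^{-1},x_j,\cdots).
\end{equation}
We regard $x_j$ as the color of the $j$-th strand, and call a tuple \emph{paired} if $x_{2i-1}x_{2i}=1$ for all $i$. The \emph{plat closure} $\hat\beta$ of $\beta\in B_{2m}$ is obtained by joining the $(2i-1)$-th and the $2i$-th end points, at the top and at the bottom. Suppose that $\beta$ takes a paired tuple $(x_1,\cdots,x_{2m})$ to a paired tuple. Then the Wirtinger presentation shows that there is a homomorphism $G(\hat\beta)\rightarrow G$ with image $\langle x_1,\cdots,x_{2m}\rangle$.

\subsection{Excellent manifolds and imitations}
A compact connected oriented 3-manifold with nonempty boundary, other than a ball, is \emph{excellent} if it is irreducible, its boundary is incompressible, and every properly embedded incompressible torus or annulus is parallel to the boundary. A knot with excellent exterior is hyperbolic by Thurston's theorem. The following is a special case of the gluing lemma of Myers.

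\begin{lemma}[{\cite[Lemma 2.1]{Myers}}]\label{Myers}
Let $X_1,X_2$ be excellent, and let $\Sigma_i\subset\partial X_i$ be compact connected surfaces of negative Euler characteristic such that $\Sigma_i$ and the closure of $\partial X_i-\Sigma_i$ are incompressible in $X_i$. Then the manifold obtained by gluing $X_1$ to $X_2$ by any homeomorphism $\Sigma_1\rightarrow\Sigma_2$ is excellent.
\end{lemma}

We use the following part of Kawauchi's theorem on almost identical imitations.

\begin{theorem}[{\cite[Theorem 1.1]{Kawauchi}}]\label{Kawauchi}
Let $M$ be a compact connected oriented 3-manifold and $L\subset M$ a nonempty union of disjoint properly embedded arcs which meets each sphere in $\partial M$ in at least three points. Then there are a 1-manifold $L^*\subset M$ and a map $q:(M,L^*)\rightarrow(M,L)$ such that
\begin{enumerate}
\item[\rm (i)] $q$ maps $\partial M$ and $N(L^*)$ homeomorphically onto $\partial M$ and $N(L)$, and maps the exterior $E(L^*)$ to $E(L)$;
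\item[\rm (ii)] $(M,L^*-a^*)$ is homeomorphic to $(M,L-a)$ for each pair of corresponding components $a^*$ and $a$;
\item[\rm (iii)] $E(L^*)$ is excellent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{imitation}
Let $X$ be a compact connected oriented 3-manifold with connected boundary, and let $\gamma_1,\gamma_2\subset\partial X$ be disjoint simple closed curves whose union does not separate $\partial X$. Then there are an excellent manifold $X^*$ and a map $q:X^*\rightarrow X$ which identifies $\partial X^*$ with $\partial X$ and induces isomorphisms
$$\pi_1(X^*)/\nc{\gamma_i}\longrightarrow\pi_1(X)/\nc{\gamma_i},\qquad i=1,2.$$
\end{corollary}
\begin{proof}
Let $M$ be obtained from $X$ by attaching 2-handles along $\gamma_1$ and $\gamma_2$, and let $L=a_1\cup a_2$ be the union of their cocores. Then $E(L)=X$, and $\partial M$ is connected and meets $L$ in four points. Apply Theorem \ref{Kawauchi} and put $X^*=E(L^*)$. The homomorphism in question is induced by $q:E(L^*-a_i^*)\rightarrow E(L-a_i)$. It is surjective by (i), and its source and target are isomorphic groups by (ii). Fundamental groups of compact 3-manifolds are residually finite by \cite{Hempel} and geometrization, hence Hopfian. So the homomorphism is an isomorphism.
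\end{proof}

\section{Plats with few crossings}
\subsection{Moves on tuples}
Let $G$ be a group and fix a tuple ${\bf g}=(g_1,\cdots,g_k)\in G^k$, in which repetitions are allowed. We consider the following moves on tuples $(h;x_1,\cdots,x_k)\in G\times G^k$.
\begin{enumerate}
\item[\rm (M1)] Replace one entry $x_i$ by $x_j^{\pm1}x_ix_j^{\mp1}$, where $j\neq i$.
\item[\rm (M2)] Replace $h$ by $x_j^{\pm1}h$.
\end{enumerate}

\begin{definition}
The \emph{cost} $\|h\|$ of $h\in G$ with respect to ${\bf g}$ is the least number of moves taking $(1;{\bf g})$ to $(h;{\bf g})$. It is $\infty$ if there is no such sequence.
\end{definition}

The inverse of a move is a move, and a sequence taking $(1;{\bf g})$ to $(h;{\bf g})$ takes $(h';{\bf g})$ to $(hh';{\bf g})$. Therefore
\begin{equation}\label{norm}
\|g_i\|\leq1,\qquad \|h^{-1}\|=\|h\|,\qquad \|hh'\|\leq\|h\|+\|h'\|.
\end{equation}
Note that $\|h\|<\infty$ if and only if $h\in\langle g_1,\cdots,g_k\rangle$. Because of (M1), the cost can be much smaller than the word length. The next lemma is a version of Johnson's construction \cite{Johnson} with cost in place of word length.

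\begin{lemma}\label{plat}
Suppose that $g_1,\cdots,g_k$ generate $G$ and that $g_{i+1}=h_ig_ih_i^{-1}$ for $1\leq i<k$. Then there is a braid $\beta\in B_{2k+2}$ with at most
$$8k\big(k+\|h_1\|+\cdots+\|h_{k-1}\|\big)$$
crossings such that $\hat\beta$ is a knot and $G(\hat\beta)$ maps onto $G$.
\end{lemma}
\begin{proof}
Group the strands into adjacent pairs numbered $0,1,\cdots,k$. We say that a pair has color $a$ if its strands are colored $(a,a^{-1})$. We start with the color $g_1$ on the pair $0$ and the color $g_i$ on the pair $i$ for $i\geq1$.

By (\ref{hurwitz}), a pair can pass a neighboring strand with two crossings in either of the two ways
$$(a,a^{-1},x)\longmapsto(x,a,a^{-1}),\qquad (a,a^{-1},x)\longmapsto(x,x^{-1}ax,x^{-1}a^{-1}x),$$
and it can pass in the opposite direction by the inverses of these. Move one pair until it has passed a chosen strand of another pair, and then move it back, using the second way once at the chosen strand and the first way everywhere else. This is a pure braid with at most $8k$ crossings. It conjugates the color of the moving pair by the color of the other pair or by its inverse, according to the choice of the strand, and it changes no other color.

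So we can realize (M1) on the pairs $1,\cdots,k$. We can also realize (M2), by letting the pair $0$ carry the color $hg_ih^{-1}$. Hence there is a pure braid $\eta_i$ with at most $8k\|h_i\|$ crossings which changes the color of the pair $0$ from $g_i$ to $g_{i+1}$, and which begins and ends with the colors ${\bf g}$ on the other pairs.

When the pairs $0$ and $i$ both have the color $g_i$, we define a braid $\theta_i$ as follows. Move the pair $0$ in the first way until it is next to the pair $i$. Apply a half twist $\sigma_j\sigma_{j+1}\sigma_j$ to the first three of these four strands, and move the left pair back. The three strands have the commuting colors $g_i,g_i^{-1},g_i$, so $\theta_i$ changes no color. It has $8(i-1)+3\leq 8k$ crossings, and its permutation is the transposition of the positions $1$ and $2i+1$.

Let $\beta$ consist of $\theta_1,\eta_1,\theta_2,\cdots,\eta_{k-1},\theta_k$ in this order. It takes our paired tuple to a paired tuple, so $G(\hat\beta)$ maps onto $G$. Its permutation fixes the even positions and is a single cycle on the $k+1$ odd positions. Therefore $\hat\beta$ is connected.
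\end{proof}

\subsection{Powers of a planar homeomorphism}
Let $F$ be a disk with $p$ holes, with a base point on the outer boundary. Take the standard arcs $a_1,\cdots,a_p$ from the base point to the holes, which cut $F$ into a disk. Let $c_i\in\pi_1(F)$ be the loop which follows $a_i$, goes around the $i$-th hole and returns. For a homeomorphism $\psi$ of $F$ fixing $\partial F$ pointwise we put
$$u_i(\psi)=\psi(a_i)\,\overline{a_i}\in\pi_1(F),$$
where the bar denotes the reversed path. Then
\begin{equation}\label{cocycle}
u_i(\psi^{j+1})=\psi^j\big(u_i(\psi)\big)\,u_i(\psi^j).
\end{equation}
The word length of $u_i(\psi^n)$ may grow exponentially, but its cost does not.

\begin{lemma}\label{power}
Let $\rho:\pi_1(F)\rightarrow G$ be a homomorphism. Suppose that ${\bf g}$ contains $p$ disjoint blocks of entries such that $\rho(c_l)$ is the product of the entries of the $l$-th block, taken with certain exponents $\pm1$. Then
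$$\|\rho(u_i(\psi^n))\|\leq An\qquad(n\geq1),$$
where $A$ depends only on $\psi$ and on the lengths of the blocks.
\end{lemma}
\begin{proof}
The homeomorphism $\psi$ acts on $\pi_1(F)$ as a pure braid. Hence $(\psi(c_1),\cdots,\psi(c_p))$ is obtained from $(c_1,\cdots,c_p)$ by the operations (\ref{hurwitz}) and their inverses, with trivial total permutation. Each of these is a move (M1) followed by an exchange of two entries, so the same result is achieved by a sequence of moves (M1) alone. Applying $\psi^j$, we see that this fixed sequence takes $(\psi^j(c_l))_l$ to $(\psi^{j+1}(c_l))_l$ for every $j$.

Call the signed product of the current entries of a block its value. A move (M1) on the values is carried out by conjugating every entry of one block by the value of another block, and this takes a bounded number of moves (M1) on the entries.

Now start from $(1;{\bf g})$, and suppose that we have reached a tuple with $h=\rho(u_i(\psi^j))$ and with the values $\rho(\psi^j(c_l))$. The element $\rho(\psi^j(u_i(\psi)))$ is a word in these values which does not depend on $j$. So by (\ref{cocycle}) a bounded number of moves (M2) changes $h$ to $\rho(u_i(\psi^{j+1}))$. A bounded number of moves (M1) then changes the values to $\rho(\psi^{j+1}(c_l))$. After $n$ such steps we undo all the moves (M1) in the reverse order. This restores ${\bf g}$ and does not affect $h$.
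\end{proof}

\subsection{Regluing along planar surfaces}
Let $Y$ be a compact connected oriented 3-manifold, and let $F_1,\cdots,F_r$ be disjoint disks with holes in the interior of $Y$. Let $Z$ be the manifold obtained by cutting $Y$ open along them. Each $F_j$ gives a component of $\partial Z$ consisting of two copies $F'_j,F''_j$ of $F_j$ with a common boundary. Given homeomorphisms $\psi_j$ of $F_j$ fixing $\partial F_j$ pointwise, let $Y_n$ be obtained from $Z$ by identifying $x'$ with $\psi_j^n(x)''$ for $x\in F_j$. Thus $Y_0=Y$.

\begin{theorem}\label{regluing}
Suppose that there is an element $g\in\pi_1(Z)$ such that
\begin{enumerate}
\item[\rm (i)] the image of $g$ normally generates $\pi_1(Y)$;
\item[\rm (ii)] the boundary of every hole of every $F_j$ is trivial in $\pi_1(Z)/\nc{g}$.
\end{enumerate}
Then there are $m\geq3$, $A>0$ and braids $\beta_n\in B_{2m}$, $n\geq1$, with at most $An$ crossings, such that $\hat\beta_n$ is a knot and $G(\hat\beta_n)$ maps onto $\pi_1(Y_n)$.
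\end{theorem}
\begin{proof}
Choose arcs $a_{j,i}$ and loops $c_{j,i}$ on $F_j$ as above, and join the base point of each $F_j$ to that of $Z$ by a fixed path. The manifold $Y_n$ is obtained from $Z$ by attaching one handlebody for each $j$, with a complete system of meridian disks bounded by the curves $a'_{j,i}\cup\psi_j^n(a_{j,i})''$. So if we put $r_{j,i}=a'_{j,i}\,\overline{a''_{j,i}}\in\pi_1(Z)$, then $\pi_1(Y_n)$ is the quotient of $\pi_1(Z)$ by the relations
\begin{equation}\label{relations}
r_{j,i}=u_i(\psi_j^n)''.
\end{equation}
For $n=0$ these read $r_{j,i}=1$. Hence (i) says that $g$ and the $r_{j,i}$ normally generate $\pi_1(Z)$. Fix a finite generating set of $\pi_1(Z)$, and write each generator $s$ as a product of factors of the forms
$$hg^{\pm1}h^{-1}\qquad\text{and}\qquad hr_{j,i}^{\pm1}h^{-1},\qquad h\in\pi_1(Z).$$

We form a tuple ${\bf g}=(g_1,\cdots,g_k)$ of conjugates of $g$ in $\pi_1(Z)$, beginning with $g,g$. For each factor of the first form we add the entry $hgh^{-1}$. For each factor of the second form and each hole $l$ of the corresponding $F_j$, we add a block of conjugates of $g$ whose signed product is $hc''_{j,l}h^{-1}$. This is possible by (ii). We also choose $h_1,\cdots,h_{k-1}\in\pi_1(Z)$ with $g_{i+1}=h_ig_ih_i^{-1}$. None of these choices depends on $n$.

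Now pass to $\pi_1(Y_n)$ and measure costs with respect to the image of ${\bf g}$. A factor of the first form has cost at most $1$. A factor of the second form has cost $O(n)$, by (\ref{relations}) and Lemma \ref{power} applied to $\rho(x)=hx''h^{-1}$. By (\ref{norm}) every generator $s$ has cost $O(n)$. In particular ${\bf g}$ generates $\pi_1(Y_n)$. Each $h_i$ is a fixed word in the generators, so it also has cost $O(n)$. Lemma \ref{plat} completes the proof with $m=k+1$.
\end{proof}

\section{Satellite knots with large wrapping number}
\subsection{The patterns}
Let $S=\mathbb C\cup\{\infty\}$ be a sphere which splits $S^3$ into balls $B_+$ and $B_-$, and let $z_1,\cdots,z_6\in S$ be the sixth roots of unity in their cyclic order. Let $U$ be the trivial knot obtained from the unit circle by pushing the interiors of the arcs $z_1z_2$, $z_3z_4$, $z_5z_6$ into $B_+$ and those of the other three arcs into $B_-$. Then $V=E(U)$ is a solid torus and $S^0=S\cap V$ is a sphere with six holes. The \emph{wrapping number} $w(P)$ of a knot $P$ in a solid torus is the least number of points in which $P$ meets a meridian disk transversely.

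Let $\alpha_1^+,\alpha_2^+,\alpha_3^+\subset S^0$ be the boundaries of thin neighborhoods in $S$ of the circular arcs $z_1z_2$, $z_3z_4$, $z_5z_6$, and define $\alpha_1^-,\alpha_2^-,\alpha_3^-$ in the same way from the other three arcs. With $\tau$ denoting a Dehn twist, put
$$\phi=\tau_{\alpha_1^+}\tau_{\alpha_2^+}\tau_{\alpha_3^+}\big(\tau_{\alpha_1^-}\tau_{\alpha_2^-}\tau_{\alpha_3^-}\big)^{-1}.$$
The six curves cut $S-\{z_1,\cdots,z_6\}$ into six once-punctured bigons, six squares and two hexagons. So they are in minimal position and fill, and $\phi$ is pseudo-Anosov by Thurston's construction \cite[Theorem 14.1]{FM}. All row and column sums of the matrix of geometric intersection numbers $i(\alpha_j^+,\alpha_k^-)$ are $4$. Hence the dilatation satisfies $\lambda+\lambda^{-1}=2+4^2$, that is,
$$\lambda=9+4\sqrt5>17.$$

Let $P_0\subset S^0$ be the boundary of a thin neighborhood of the circular arc through $z_1,z_2,z_3$, and let
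$$P_n=\phi^n(P_0)\subset V.$$
The curve $P_n$ bounds a disk in $S$ which meets $U$ at $z_1,z_2,z_3$ with alternating signs. So $P_n$ is unknotted in $S^3$ and its linking number with $U$ is $\pm1$.

\subsection{Wrapping numbers}
Let $\mathcal D_\pm$ be the set of simple closed curves in $S^0$ which bound a disk in $B_\pm\cap V$ but not in $S^0$. Such a curve is not parallel to $\partial S^0$, because a meridian of $U$ is not null-homologous in $V$.

\begin{lemma}\label{wrap}
For any simple closed curve $P\subset\Int S^0$ there is $\delta\in\mathcal D_+\cup\mathcal D_-$ with $i(P,\delta)\leq2w(P)$.
\end{lemma}
\begin{proof}
Among the meridian disks of $V$ which are transverse to $S^0$ and meet $P$ in $w(P)$ points, take one, $D$, for which $D\cap S^0$ has the fewest components. Suppose that some component is an inessential circle or arc in $S^0$. An innermost or outermost one cuts off a disk of $S^0$ whose interior misses $D$. Surger $D$ along this disk, using two copies pushed off $S^0$. One of the resulting pieces is a meridian disk which meets $S^0$ in a proper subset of the components of $D\cap S^0$. Since $P\subset S^0$, this contradicts the choice of $D$. So all components are essential in $S^0$. There is at least one, since $\partial D$ is a longitude of $U$.

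If there is a circle component, one which is innermost in $D$ is the required $\delta$. Otherwise an outermost arc $a$ cuts off a disk $D'\subset D$ lying in $B_\pm\cap V$. Here $\partial D'=a\cup a'$, and $a'$ lies in one of the three annuli $R$ of $B_\pm\cap\partial V$. If both ends of $a'$ are on one component of $\partial R$, we slide $a'$ into that component. This gives a curve $\delta\in\mathcal D_\pm$ which meets $P$ only in $a\cap P$. If $a'$ joins the two components of $\partial R$, we connect two parallel copies of $D'$ by the band $R-a'$. The boundary $\delta$ of the resulting disk encloses exactly two holes of $S^0$, and it meets $P$ in $2|a\cap P|\leq2w(P)$ points.
\end{proof}

The next lemma is the usual argument with seams and waves for Heegaard splittings. (See for instance \cite{Kobayashi}.) Put
$$s_\pm(P)=\frac12\min_{\{j,k,l\}=\{1,2,3\}}\big(i(P,\alpha_k^\pm)+i(P,\alpha_l^\pm)-i(P,\alpha_j^\pm)\big).$$

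\begin{lemma}\label{wave}
$i(P,\delta)\geq s_\pm(P)$ for every $\delta\in\mathcal D_\pm$.
\end{lemma}
\begin{proof}
We omit the sign and assume $s(P)>0$. Put $P$, $\delta$ and the $\alpha_j$ pairwise in minimal position. The $\alpha_j$ cut $S^0$ into three disks with two holes and a pair of pants $Q$ bounded by $\alpha_1\cup\alpha_2\cup\alpha_3$. The numbers $m_j=i(P,\alpha_j)$ satisfy the triangle inequalities, so $P\cap Q$ contains $(m_k+m_l-m_j)/2\geq s(P)$ arcs from $\alpha_k$ to $\alpha_l$.

If $\delta$ misses all the $\alpha_j$, then it is isotopic to one of them and $i(P,\delta)\geq2s(P)$. Otherwise take disjoint disks $D_j\subset B\cap V$ bounded by the $\alpha_j$, and a disk bounded by $\delta$ which meets them only in arcs. An outermost arc $e'\subset D_j$ on the latter disk cuts off a subarc $e\subset\delta$ whose interior misses the three curves, and $e\cup e'$ is null-homotopic in $V$. By minimal position, $e$ is an essential arc in one of the two pieces adjacent to $\alpha_j$. If it were in the disk with two holes, it would separate the holes and $e\cup e'$ would link $U$ once. So $e$ lies in $Q$ and separates $\alpha_k$ from $\alpha_l$. Therefore it meets each of the arcs of $P$ from $\alpha_k$ to $\alpha_l$.
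\end{proof}

\begin{proposition}\label{exponential}
$w(P_n)\geq17^n$ for all sufficiently large $n$.
\end{proposition}
\begin{proof}
Let $\mathcal F^s,\mathcal F^u$ be the invariant measured foliations of $\phi$. With a suitable normalization, any two essential non-peripheral curves $\gamma,\gamma'$ satisfy
$$\lim_{n\rightarrow\infty}\lambda^{-n}i(\phi^n(\gamma),\gamma')=i(\mathcal F^s,\gamma)\,i(\mathcal F^u,\gamma')>0.$$
(See \cite[Expos\'e 12]{FLP} and \cite[Chapter 14]{FM}.) The rotation of $S$ by $2\pi/3$ permutes the $\alpha_j^+$ cyclically, and also the $\alpha_j^-$. So it commutes with $\phi$ and preserves $\mathcal F^u$ up to a scalar, which is $1$ because the rotation has finite order. Hence $i(\mathcal F^u,\alpha_j^\pm)$ does not depend on $j$, and there are $M_\pm>0$ such that
$$i(P_n,\alpha_j^\pm)=(M_\pm+o(1))\lambda^n,\qquad j=1,2,3.$$
Thus $s_\pm(P_n)=(M_\pm/2+o(1))\lambda^n$. The proposition follows from Lemma \ref{wrap}, Lemma \ref{wave} and $\lambda>17$.
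\end{proof}

\subsection{The satellite knots}\label{satellites}
Fix a nontrivial knot $J$. Write $S^3=V\cup E(J)$, where the longitude and the meridian of $U$ are identified with the meridian and the longitude of $J$ respectively. Let $J_n$ be the knot $P_n$ in this 3-sphere.

Take a collar $S^0\times[-2,2]\subset V$ of $S^0$. Let $F\subset\Int S^0$ be the disk with six holes obtained by removing a thin collar of $\partial S^0$ and a small disk about $\infty$. We may assume that $\Int F$ contains $P_0$ and the support of $\phi$. Put $F_\pm=F\times\{\pm1\}$. The map which is $\phi^n\times\mathrm{id}$ on $F\times[-1,1]$ and the identity elsewhere is a homeomorphism of $S^3$ cut open along $F_+\cup F_-$, and it takes $J_0$ to $J_n$. Therefore $E(J_n)$ is the manifold $Y_n$ of Theorem \ref{regluing} for $Y=E(J_0)$, the surfaces $F_\pm$, and homeomorphisms $\psi_\pm\in\{\phi,\phi^{-1}\}$. This identification preserves the meridian.

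Let $Z$ be $E(J_0)$ cut open along $F_\pm$, and let $g\subset\Int E(J)$ be a simple closed curve parallel to the meridian of $J$.

\begin{lemma}\label{conditions}
The element $g\in\pi_1(Z)$ satisfies \emph{(i)} and \emph{(ii)} of Theorem \ref{regluing}.
\end{lemma}
\begin{proof}
Killing $g$ kills the image of $G(J)$, and so it kills the meridian and the longitude of $U$. The boundary of each hole of $F_\pm$ is parallel in $Z$ to a meridian of $U$, which proves (ii). It also follows that $G(J_0)/\nc{g}$ is the quotient of the group of the trivial knot $P_0$ by the class of $U$. This is trivial because the linking number of $P_0$ and $U$ is $\pm1$.
\end{proof}

\begin{corollary}\label{satellite-gap}
There are knots $\hat\beta_n\geq J_n$ such that $c(\hat\beta_n)=O(n)$, while $c(J_n)\geq17^n$ for all large $n$.
\end{corollary}
\begin{proof}
The knots $\hat\beta_n$ are given by Theorem \ref{regluing} and Lemma \ref{conditions}. Schubert's inequality \cite{Schubert} says that $b(J_n)\geq w(P_n)\,b(J)$. Now use (\ref{chain}) and Proposition \ref{exponential}.
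\end{proof}

\section{Meridians of satellite knots}
We will replace $J_n$ by a hyperbolic knot whose group maps meridionally onto $G(J_n)$. So we need a substitute for Schubert's inequality which passes through meridional epimorphisms. (See \cite{BDJW,GGLW} for exact values of the meridional rank for some classes of satellite knots.) In this section $K$ is a knot in a knotted solid torus $V\subset S^3$ with wrapping number $w\geq1$. We put $T=\partial V$ and $X=V-\Int N(K)$. The torus $T$ is incompressible on both sides in $E(K)$.

\begin{lemma}\label{loop}
Let $f:(D^2,\partial D^2)\rightarrow(V,T)$ be a map transverse to $K$ such that $f|_{\partial D^2}$ is essential in $T$. Then $f^{-1}(K)$ has at least $w$ points.
\end{lemma}
\begin{proof}
Let $k$ be the number of these points. We follow the tower proof of the loop theorem \cite[Theorem 3.1]{Hatcher} and count intersections with $K$. We may assume that $f$ is proper and piecewise linear, and that the $k$ points have distinct images. Each stage of the tower is a regular neighborhood $V_i$ of the image of a lift of $f$. If it is taken thin, the preimage of $K$ in $V_i$ consists of $k$ arcs.

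At the top stage $\partial V_i$ consists of spheres, and one of them contains a simple closed curve which projects to an essential loop in $T$. This sphere meets the preimage of $K$ in at most $2k$ points. So one of the two disks bounded by the curve meets it in at most $k$ points. We push the interior of this disk into $V_i$.

To go down one stage, one projects the disk by a double covering and removes the double arcs and circles by cut and paste, keeping the boundary essential. By general position the double curves miss the preimage of $K$. Each operation builds the new disk from pieces of the old one and uses each piece at most once, so the number of intersections does not increase. At the bottom we obtain a meridian disk of $V$ which meets $K$ in at most $k$ points.
\end{proof}

\begin{lemma}\label{core}
Let $H\subset\pi_1(X)$ be generated by $k<w$ conjugates in $\pi_1(X)$ of the meridian of $K$. Then $H$ intersects trivially every conjugate of $\pi_1(T)$ in $\pi_1(X)$.
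\end{lemma}
\begin{proof}
Suppose not, and let $\hat X\rightarrow X$ be the covering corresponding to $H$. Then some component of $\partial\hat X$ over $T$ is not simply connected. It contains an essential simple closed curve $\gamma$, whose projection is essential in $T$. The generators of $H$ are freely homotopic to closed lifts $\mu_1,\cdots,\mu_k\subset\partial\hat X$ of disjoint meridians of $K$. By the relative core theorem \cite[Theorem 2]{McCullough}, there is a compact connected submanifold $M\subset\hat X$ such that $\pi_1(M)\rightarrow H$ is an isomorphism and $M\cap\partial\hat X$ consists of annular neighborhoods of $\gamma,\mu_1,\cdots,\mu_k$.

Attach 2-handles to $M$ along the $\mu_i$. The result $M^+$ is compact and simply connected, so its boundary consists of spheres. The projection extends to a map $M^+\rightarrow V$ which takes each handle homeomorphically to a slice $D^2\times I$ of $N(K)$. The preimage of $K$ consists of the $k$ cocores, and it meets $\partial M^+$ in $2k$ points. Hence $\gamma$ bounds a disk in $\partial M^+$ containing at most $k$ of them. The image of this disk contradicts Lemma \ref{loop}.
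\end{proof}

The following proof is a simple case of the Nielsen method for groups acting on trees \cite{Weidmann}.

\begin{proposition}\label{rank}
$\mr(K)\geq w$.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be the Bass-Serre tree of the splitting of $G(K)$ along $T$. Let $o$ be the vertex with stabilizer $\pi_1(X)$, and let $\mu\in\pi_1(X)$ be the meridian. Suppose that $G(K)$ is generated by $x_i=h_i\mu h_i^{-1}$, $i=1,\cdots,k$, with $k<w$. Among all such $h_1,\cdots,h_k$, choose those for which the subtree $\mathcal T_0$ spanned by the vertices $h_io$ has the fewest edges. For a vertex $v$ of $\mathcal T_0$, let $H_v$ be generated by the $x_i$ with $h_io=v$. By Lemma \ref{core}, no nontrivial element of $H_v$ fixes an edge at $v$.

We claim that
\begin{equation}\label{nofold}
ye\not\subset\mathcal T_0\quad\text{for every } y\in H_v-\{1\}\text{ and every edge } e\subset\mathcal T_0\text{ at } v.
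\end{equation}
Otherwise $ye$ is an edge of $\mathcal T_0$ at $v$ different from $e$. Replace $h_i$ by $yh_i$ whenever $h_io$ lies in the branch of $\mathcal T_0$ beyond $e$. The new elements $x_i$ still generate $G(K)$, because the generators of $H_v$ are unchanged. The branch is replaced by its image under $y$, which shares the edge $ye$ with the rest of $\mathcal T_0$. So the new tree has fewer edges, a contradiction.

Now let $x=y_1\cdots y_r$ with $r\geq2$, $y_j\in H_{v_j}-\{1\}$ and $v_j\neq v_{j+1}$. The segments $y_1\cdots y_j[v_j,v_{j+1}]$, $1\leq j<r$, form a path from $v_1$ to $xv_r$. By (\ref{nofold}) this path does not backtrack, and its first edge is not in $\mathcal T_0$. Hence $xv_r\notin\mathcal T_0$, and so $x\neq1$. Thus $G(K)$ is the free product of the $H_v$. Since a knot group is freely indecomposable, $G(K)=H_v$ for some $v$. This is impossible, because the edges at $v$ have nontrivial stabilizers in $G(K)$.
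\end{proof}

\section{Epimorphisms between hyperbolic knot groups}
\subsection{Hyperbolic quotients}
We return to the notation of Section \ref{satellites}. We modify $E(J_0)$ once, in a way which does not depend on $n$, so that all the reglued manifolds become hyperbolic.

\begin{proposition}\label{targets}
There are hyperbolic knots $K'_n$, $n\geq0$, such that
\begin{enumerate}
\item[\rm (i)] there is a meridional epimorphism $G(K'_n)\rightarrow G(J_n)$;
\item[\rm (ii)] the exteriors $E(K'_n)$ form a family $Y_n$ satisfying the hypotheses of Theorem \ref{regluing}.
\end{enumerate}
\end{proposition}
\begin{proof}
Take four disjoint handlebodies in $S^3$. The first two are thin one-sided collars of $F_+$ and $F_-$, and the third is a thin solid torus whose boundary contains $g$ as a longitude. These three miss $J_0$. The fourth is a small ball meeting $J_0$ in one arc. Join them by three 1-handles missing $J_0\cup F_\pm\cup g$. We get a handlebody $W_1$ whose boundary contains $F_\pm$ and $g$. Let $W_2$ be the closure of its complement, and put
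$$X_i=W_i\cap E(J_0),\qquad\Sigma=X_1\cap X_2.$$
The surface $\Sigma$ is connected, with two boundary components and negative Euler characteristic. The boundary of $X_i$ is the union of $\Sigma$ and an annulus whose core $\mu_i$ is a meridian of $J_0$. Since $g$ does not separate $\Sigma$, the union $\mu_i\cup g$ does not separate $\partial X_i$. The surface $\Sigma'=\Sigma-\Int(F_+\cup F_-)$ is also connected. Let $\psi$ be the homeomorphism of $\Sigma$ given by the regluing maps on $F_\pm$ and by the identity on $\Sigma'$. Then
$$E(J_n)=X_1\cup_{\psi^n}X_2,\qquad Z=X_1\cup_{\Sigma'}X_2.$$

Apply Corollary \ref{imitation} to $X_i$ and the curves $\mu_i,g$. We obtain excellent manifolds $X_i^*$ with $\partial X_i^*=\partial X_i$ and maps $q_i:X_i^*\rightarrow X_i$. Put
$$Y_n^*=X_1^*\cup_{\psi^n}X_2^*,\qquad Z^*=X_1^*\cup_{\Sigma'}X_2^*.$$
The $q_i$ fit together to give maps $Y_n^*\rightarrow E(J_n)$ and $Z^*\rightarrow Z$. The curves $\mu_1,\mu_2$ are parallel on the torus $\partial Y_n^*$, and we write $\mu$ for either. By van Kampen's theorem, $\pi_1(Y_n^*)/\nc{\mu}$ is the pushout of the two groups $\pi_1(X_i^*)/\nc{\mu_i}$ over $\pi_1(\Sigma)$. The same holds with $g$ in place of $\mu$, and for $Z^*$ with $\Sigma'$ in place of $\Sigma$. So Corollary \ref{imitation} gives isomorphisms
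\begin{align}
\pi_1(Y_n^*)/\nc{\mu}&\cong G(J_n)/\nc{\mu}=1,\label{iso1}\\
\pi_1(Y_0^*)/\nc{g}&\cong G(J_0)/\nc{g},\qquad \pi_1(Z^*)/\nc{g}\cong\pi_1(Z)/\nc{g},\label{iso2}
\end{align}
which respect the curves on $\Sigma'$.

By (\ref{iso1}) and the Poincar\'e conjecture, proved by Perelman, $Y_n^*$ is the exterior of a knot $K'_n\subset S^3$ with meridian $\mu$. Since $\partial X_i^*$ is incompressible and $\mu_i$ is essential on it, Lemma \ref{Myers} applies and $K'_n$ is hyperbolic. The map $Y_n^*\rightarrow E(J_n)$ is a homeomorphism on the boundary and preserves the meridian, which proves (i).

Finally, $Z^*$ is $Y_0^*$ cut open along $F_\pm$, and $Y_n^*$ is obtained by regluing it by $\psi_\pm^n$. Hence (ii) follows from (\ref{iso2}) and Lemma \ref{conditions}.
\end{proof}

\subsection{Crossing number and braid index}
\begin{theorem}\label{main}
There are a constant $A$ and hyperbolic knots $K_n$ and $K'_n$ with epimorphisms $G(K_n)\rightarrow G(K'_n)$ such that, for all sufficiently large $n$,
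$$\br(K_n)\leq c(K_n)\leq An\qquad\text{and}\qquad c(K'_n)\geq\br(K'_n)\geq17^n.$$
\end{theorem}
\begin{proof}
Let $K'_n$ be the knots of Proposition \ref{targets}. By its part (i), Proposition \ref{rank} and Proposition \ref{exponential},
$$\mr(K'_n)\geq\mr(J_n)\geq w(P_n)\geq17^n$$
for large $n$. The estimates for $K'_n$ follow from (\ref{chain}).

By part (ii) and Theorem \ref{regluing}, there are braids $\beta_n\in B_{2m}$ with $O(n)$ crossings, where $m\geq3$ is fixed, such that $\hat\beta_n$ is a knot and $G(\hat\beta_n)$ maps onto $G(K'_n)$. It remains to make $\hat\beta_n$ hyperbolic. Apply Theorem \ref{Kawauchi} to the trivial tangle $(B^3,t)$ with $m$ arcs which closes the plat. We get a tangle $(B^3,t^*)$ with excellent exterior and a map $q:(B^3,t^*)\rightarrow(B^3,t)$. After composing with a homeomorphism of $B^3$, we may assume that $q$ is the identity on $\partial B^3$. Then $t^*$ joins the same pairs of end points as $t$.

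Let $K_n$ be the knot obtained by closing $\beta_n$ with copies of $t^*$ at the top and at the bottom. Its exterior consists of two copies of $E(t^*)$ glued along a sphere with $2m$ holes, so $K_n$ is hyperbolic by Lemma \ref{Myers}. The two copies of $q$ give a map $E(K_n)\rightarrow E(\hat\beta_n)$ which is a homeomorphism on the boundary. Hence $G(K_n)$ maps onto $G(\hat\beta_n)$, and so onto $G(K'_n)$. Since $t^*$ does not depend on $n$, we have $c(K_n)=O(n)$.
\end{proof}

Let $\Phi(N)$ be the largest crossing number of a prime knot $K'$ such that $K\geq K'$ for some prime knot $K$ with $c(K)\leq N$. It is finite by the theorem of Agol and Liu, and the question of Kitano and Suzuki is whether $\Phi(N)\leq N$. Taking $n=\lfloor N/A\rfloor$ in Theorem \ref{main}, we get the following.

\begin{corollary}
There is $\epsilon>0$ such that $\Phi(N)\geq e^{\epsilon N}$ for all large $N$. The same holds with the braid index of $K'$ in place of its crossing number.
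\end{corollary}

\begin{remark}
Such pairs exist above every knot. Since $P_n$ has winding number one, the map $H_1(\partial V)\rightarrow H_1(V-P_n)$ is an isomorphism. So abelianization retracts $\pi_1(V-P_n)$ onto $\pi_1(\partial V)$, and this retraction extends to an epimorphism $G(J_n)\rightarrow G(J)$. Thus $K_n\geq K'_n\geq J$, where $J$ was an arbitrary nontrivial knot.
\end{remark}

\begin{remark}
For large $n$ we have $\mr(K_n)\leq c(K_n)<\mr(K'_n)$, so no epimorphism $G(K_n)\rightarrow G(K'_n)$ is meridional. We do not know whether a meridional epimorphism can increase the crossing number, nor whether $\Phi(N)\leq e^{CN}$ for some constant $C$.
\end{remark}

\end{document}
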